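# The Quantitative Diagonal Problem for Safe Recursion Schemes is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A higher-order recursion scheme that reads an input tree models a nondeterministic functional program. The diagonal problem asks whether several output letters can be made unbounded together. We ask how fast they can grow, and answer this for safe schemes of every order. Prescribe for each letter the height of a tower of exponentials. Then either all these towers are reached together on inputs of linear size, or every output misses one of them by a whole exponential, and we can decide which. In particular, the worst-case output size of a safe scheme, when finite and unbounded, lies between $\exp_h(\Omega(n))$ and $\exp_h(n^{O(1)})$ for a computable $h$. The same holds for the length of its derivations.

## 1 Introduction

The *diagonal problem* asks whether a language contains, for every $n$, an element with at least $n$ occurrences of each letter from a given set. It is the key to computing downward closures [16]. Hague, Kochems, and Ong [12] solved it for safe recursion schemes, Clemente, Parys, Salvati, and Walukiewicz [2] solved it for all schemes, and Parys [14] determined its complexity. If letters stand for resources consumed by a program, the answer tells whether the consumption is bounded. It does not distinguish a linear cost from a triply exponential one. This paper makes that distinction.

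To speak about growth we let a scheme read an input tree. *Safe schemes with input* are the high-level tree transducers of Engelfriet and Vogler [9]. At order 0 they are top-down tree transducers, and at order 1 they are macro tree transducers. Without input they are the higher-order OI grammars of Damm [3], which correspond to higher-order pushdown automata [13]. We allow nondeterminism and unrestricted recursion.

We prove that the growth of such a scheme always occupies one floor of the exponential hierarchy, and that this floor is computable. The order of the scheme only bounds the floor from above. The theorem treats several letters at once, each with its own target floor, and the diagonal problem is the case in which all targets are zero. As consequences, one can decide for every $h$ whether a safe scheme has $h$-fold exponential output size or derivation length. One can also compute the tower height of any composition of total deterministic macro tree transducers.

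Earlier quantitative results concern the bottom of the hierarchy. Aho and Ullman [1] showed that deterministic top-down translations grow polynomially or exponentially, and Drewes [5] studied the complexity of the corresponding decision problem. Linear growth is decidable for deterministic macro tree transducers [8] and for their compositions [7]. Gallot, Lhote, and Nguyễn [10] decide polynomial growth, and compute its degree, for weighted tree automata and MSO set interpretations. We know of no earlier procedure that separates the higher floors at arbitrary order.

Our result has two limitations. Unlike [2], we assume safety, and we have not been able to remove this assumption. We also do not compute the polynomial on top of the tower.

The proof follows the plan of [12, 2]: simplify the derivations, lower the order by one, and repeat. In those papers the simplification keeps boundedly many branches of the output. This may replace a count by its logarithm, without recording whether it did. Here we keep the whole output but *share* it, so that each ground argument is evaluated in boundedly many ways. The result is a directed acyclic graph, and the number $w$ of occurrences of a letter is a number of paths in it. Two parameters control $w$. One is the number $s$ of branching nodes. The other is the largest number $d$ of times that two paths can separate and meet again. They satisfy
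$$\max(s+1,\,2^d)\;\le\; w\;\le\;(s+1)^{d+1}.$$
Both parameters can be counted by a scheme of smaller order, and together they determine the floor of $w$.

Detecting exponential growth by two paths with common endpoints is a classical idea; see Weber and Seidl [15]. Treating terms of order one as ground data goes back to [3, 13]. Giving each letter its own block of the output follows Zetzsche [16].

Section 2 defines the model. Section 3 states the theorem and its consequences, and derives the theorem from a single order reduction. Section 4 introduces sharing, and Section 5 carries out the reduction. Section 6 explains where safety is used.

## 2 Preliminaries

**Safe schemes with input.** We use the sorts of Damm [3], which are an equivalent presentation of safety [4]. The only sort of level $0$ is $o$. A sort of level $j+1$ has the form $(\alpha_1,\dots,\alpha_r)\to\beta$, where $r\ge0$ and $\alpha_1,\dots,\alpha_r,\beta$ have level $j$.

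Terms are built from sorted variables and nonterminals by applications $M(N_1,\dots,N_r)$ that respect the sorts. In addition, there are finitely many output *symbols* of sort $o$, and $M+N$ is a term of sort $o$ whenever $M$ and $N$ are. The level of a term is the level of its sort. By induction on terms we get the one property of this discipline that we need:

> (Safety) A term of level at least $1$ has no subterm of level $0$.

Inputs are finite trees over a ranked alphabet $\Gamma$. Some unary letters of $\Gamma$ may be declared *free*. The *size* $|t|$ of an input is the number of its nodes that do not carry a free letter. Thus $|t|\ge1$.

A *scheme* $\mathcal S$ of order $m\ge0$ has finitely many nonterminals, all of level $m$, and finitely many rules
$$c:\quad A(\bar x_{m-1})\cdots(\bar x_0)\to M .$$
Here $c\in\Gamma$, each $\bar x_j$ is a list of variables of level $j$, and $M$ is a term of level $0$ over these variables. Every occurrence of a nonterminal in $M$ is written $B_i$, with an index $1\le i\le\operatorname{rank}(c)$. There may be any number of rules for $A$ and $c$, and they all use the same variables. One nonterminal, whose argument lists are all empty, is *initial*.

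On an input $t$ we use a copy $A_v$ of each nonterminal for each node $v$. A rule for the label of $v$ rewrites a fully applied $A_v$ to $M$, where the arguments are substituted for the variables and each $B_i$ becomes $B_{vi}$. Rewriting is outermost: it takes place at the top of a term or, recursively, inside a summand. An *output* is a term without nonterminals reached from the initial nonterminal at the root of $t$.

Fix a nonempty set $\Sigma$ of symbols, called *letters*. The *weight* of an output is the vector in $\mathbb N^\Sigma$ that counts the occurrences of each letter. We write $\mathcal W(\mathcal S,t)$ for the set of weights of the outputs on $t$. Since only weights matter, a symbol $a$ of higher rank can be simulated by writing $a+M_1+\dots+M_r$ for $a(M_1,\dots,M_r)$.

**Unrestricted recursion.** One may also allow the index $0$, meaning that the scheme stays at the current node. Free letters simulate this. Add a free letter $\hat c$ for every $c$, and consider the inputs obtained by inserting a chain of $\hat c$'s above each node labeled $c$. Turn each rule for $c$ into a rule for $\hat c$, replacing $B_0$ by $B_1$, and $B_i$ for $i\ge1$ by $B^{(i)}_1$. The new nonterminal $B^{(i)}$ passes its arguments down the chain, and on reaching $c$ it calls $B_i$.

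The outputs on $t$ are exactly the outputs of the new scheme on the padded versions of $t$. Padding preserves sizes and regular sets of inputs. Our results therefore cover schemes with the index $0$ as well.

**Weighted automata.** A *weighted automaton* is a nondeterministic top-down automaton over $\Gamma$ whose transitions carry vectors from $\mathbb N^\Sigma$. The weight of a run is the sum of the vectors of its transitions. For such an automaton, $\mathcal W(\mathcal S,t)$ is the set of weights of the accepting runs on $t$. We regard weighted automata as schemes of order $-1$.

## 3 The Main Result

Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. For an integer $c\ge1$ put
$$b_0^c(n)=c,\qquad b_{j+1}^c(n)=\exp_j(c\,n^c).$$
So $b_j^c$ is a bound that lies one floor below $\exp_j$.

**Definition 3.1 (Quantitative diagonal problem).** Let $\mathcal S$ be a scheme, $L$ a regular set of inputs, and $\kappa:\Sigma\to\mathbb N$ a *target*.

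- $\mathit{Large}(\mathcal S,\kappa)$ holds if there is $c$ such that, for every $n\ge1$, some $t\in L$ with $|t|\le cn$ has a weight $w\in\mathcal W(\mathcal S,t)$ with $w_a\ge\exp_{\kappa(a)}(n)$ for all $a\in\Sigma$.
- $\mathit{Small}(\mathcal S,\kappa)$ holds if there is $c$ such that, for every $t\in L$ and $w\in\mathcal W(\mathcal S,t)$, some $a\in\Sigma$ satisfies $w_a\le b^c_{\kappa(a)}(|t|)$.

The *quantitative diagonal problem* asks whether $\mathit{Large}(\mathcal S,\kappa)$ holds.

**Theorem 3.2.** *For every safe scheme $\mathcal S$, regular set $L$, and target $\kappa$, exactly one of $\mathit{Large}(\mathcal S,\kappa)$ and $\mathit{Small}(\mathcal S,\kappa)$ holds, and one can decide which.*

The theorem rests on two statements. The first is proved in the Appendix, and the second in Sections 4 and 5.

**Lemma 3.3.** *Theorem 3.2 holds for weighted automata. Moreover, suppose that $\Sigma=\{a\}$ and that, for each $n$, the weights on inputs from $L$ of size at most $n$ are bounded. Then these weights are $O(n)$.*

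**Proposition 3.4.** *Let $\mathcal S$ have order $m\ge0$, and let $k=|\Sigma|$. One can construct a scheme $\mathcal S'$ of order $m-1$ with two letters $a_s,a_d$ for each $a\in\Sigma$. Write its weights as pairs $(s,d)$ of vectors in $\mathbb N^\Sigma$. For every input $t$ the following hold.*

1. *(Soundness) For every $(s,d)\in\mathcal W(\mathcal S',t)$ there is $w\in\mathcal W(\mathcal S,t)$ such that, for all $a$, we have $w_a\ge s_a$, and $w_a\ge2^{d_a}$ if $d_a\ge1$.*
2. *(Completeness) For every $w\in\mathcal W(\mathcal S,t)$ there is $(s,d)\in\mathcal W(\mathcal S',t)$ such that, for all $a$, we have $w_a\le2k\,(s_a+1)^{d_a+1}$.*

*Proof of Theorem 3.2.* The two conditions exclude each other, because $\exp_j(n)>b^{c'}_j(cn)$ for large $n$. We show by induction on the order that one of them holds, and how to find which. Lemma 3.3 covers order $-1$.

For a larger order take $\mathcal S'$ from Proposition 3.4. A function $\chi:\Sigma\to\{s,d\}$ selects one letter $a_{\chi(a)}$ for each $a$. Let $\mathcal S'_\chi$ be $\mathcal S'$ with only the selected letters counted. Define its target by
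$$\kappa_\chi(a_s)=\kappa(a),\qquad \kappa_\chi(a_d)=\max(\kappa(a)-1,\,0).$$
By induction we can decide, for every $\chi$, which condition holds for $(\mathcal S'_\chi,\kappa_\chi)$. If it is $\mathit{Large}$ for some $\chi$, then soundness gives $\mathit{Large}(\mathcal S,\kappa)$ with the same inputs.

Otherwise $\mathit{Small}$ holds for all $\chi$, with a common constant $c$. Take $t\in L$ of size $n$ and $w\in\mathcal W(\mathcal S,t)$, and let $(s,d)$ be given by completeness. Put $\chi(a)=s$ if $s_a>b^c_{\kappa(a)}(n)$, and $\chi(a)=d$ otherwise. Some selected letter obeys its bound, and by the choice of $\chi$ it has the form $a_d$. For this $a$ we have both
$$s_a\le b^c_{\kappa(a)}(n)\qquad\text{and}\qquad d_a\le b^c_{\max(\kappa(a)-1,0)}(n).$$
We estimate $w_a\le2k(s_a+1)^{d_a+1}$ in three cases.

- If $\kappa(a)=0$, both parameters are at most $c$, so $w_a$ is bounded by a constant.
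- If $\kappa(a)=1$, then $s_a\le cn^c$ and $d_a\le c$, so $w_a$ is bounded by a polynomial in $n$.
- If $\kappa(a)=j+2$, put $x=\exp_j(cn^c)$. Then $s_a\le2^x$ and $d_a\le x$, so $w_a\le2k\cdot2^{(x+1)^2}$. Any fixed polynomial in $x$ is at most $\exp_j(c'n^{c'})$ for a suitable $c'$.

In every case $w_a\le b^{c'}_{\kappa(a)}(n)$, with $c'$ independent of $t$ and $w$. Hence $\mathit{Small}(\mathcal S,\kappa)$ holds. ∎

An ordinary safe scheme is a scheme on a one-node input that uses only the index $0$. For it, the target $\kappa=0$ gives the diagonal problem.

For a single letter the theorem yields a complete classification. Let $g(n)$ be the supremum of $w_a$ over all $w\in\mathcal W(\mathcal S,t)$ with $t\in L$ and $|t|\le n$.

**Corollary 3.5.** *For a safe scheme of order $m$, exactly one of the following holds:*

1. *$g$ is bounded;*
2. *for some $h\in\{0,\dots,m+1\}$ and some $c$, all large $n$ satisfy $\exp_h(\lfloor n/c\rfloor)\le g(n)\le\exp_h(cn^c)$;*
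3. *$g(n)=\infty$ for some $n$.*

*One can decide which case holds, and compute $h$.*

*Proof.* We first show by induction on $m$ that, if all values of $g$ are finite, then $g(n)\le\exp_{m+1}(n^{O(1)})$. For $m=-1$ this is Lemma 3.3. For $m\ge0$, soundness shows that the growth functions of $a_s$ and $a_d$ in $\mathcal S'$ are finite. By induction they are at most $\exp_m(n^{O(1)})$, and completeness gives the claim.

Thus case 3 holds exactly when the target $m+2$ is $\mathit{Large}$. Case 1 holds exactly when the target $0$ is $\mathit{Small}$. Otherwise, let $h$ be the greatest $\mathit{Large}$ target. The target $h+1$ is $\mathit{Small}$, which gives case 2. ∎

**Corollary 3.6.** *The classification of Corollary 3.5 applies, effectively, to the following functions of the input size:*

1. *the largest output size of a safe scheme;*
2. *the largest length of a terminating derivation of a safe scheme;*
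3. *the largest output size of a composition of total deterministic macro tree transducers.*

*Proof.* For item 1, replace every symbol by $a$. For item 2, replace every right side $M$ by $a+M$, with $a$ fresh. For item 3, use the theorem of Engelfriet and Vogler [9] that a composition of $m$ total deterministic macro tree transducers can be converted into an $m$-level tree transducer, that is, a safe scheme of order $m$ with input. ∎

Inputs may also be measured by height.

**Corollary 3.7.** *Without free letters, Theorem 3.2 remains true when $|t|$ is replaced by the number of nodes on a longest branch of $t$.*

*Proof.* Proposition 3.4 relates $\mathcal S$ and $\mathcal S'$ on each input separately, so the induction step does not depend on the measure. It remains to treat a weighted automaton, and we may absorb $L$ into it.

View its states as the nonterminals of a scheme of order $0$ on unary inputs. A transition from $q$ to $q',q'',\dots$ with weight $w$ becomes the rule $q\to z+q'_1+q''_1+\cdots$ for the unary letter, where $z$ is a sum of symbols of weight $w$. On the input with $n$ unary nodes, this scheme produces exactly the weights of runs on trees of height at most $n$. Apply Theorem 3.2 to it. ∎

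## 4 Sharing the Derivations

Two schemes of order 1 show what has to be measured.

**Example.** Let the input consist of $n$ unary letters $c$ above a leaf $e$. After an initial step the scheme evaluates $A(a)$, using the rule
$$c:\quad A(y)\to A_1(A_1(y)).$$
This makes about $2^n$ nested calls at the leaf. With the rule $e:\ A(y)\to y+a$, the output has exponentially many letters. With the rule $e:\ A(y)\to y+y$, it has doubly exponentially many.

If arguments are shared, both computations become graphs with exponentially many branching nodes. In the first graph, paths that separate never meet again. In the second, they meet after every branching.

### 4.1 Circuits

A *circuit* is a finite directed acyclic graph, possibly with parallel edges, with a distinguished *root*. It has three kinds of nodes:

- *leaves*, labeled by symbols;
- *sum nodes*, with two ordered outgoing edges;
- *choice nodes*, with any number of outgoing edges, possibly none.

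A *shared resolution* is a finite rooted acyclic graph $W$, with all nodes reachable from its root, together with a graph morphism to the circuit that maps root to root. We require the following.

- A node over a sum node has exactly one outgoing edge over each of the two edges of that node.
- A node over a choice node has exactly one outgoing edge.

The *width* of $W$ is the largest number of its nodes over a single node of the circuit. Its *weight* $w(W)$ counts, for each $a\in\Sigma$, the paths from the root to leaves labeled $a$. A *resolution* is a shared resolution that is a tree. Unfolding a shared resolution gives a resolution of the same weight. Resolutions *from* any other node are defined in the same way.

We now associate a circuit with $\mathcal S$ and $t$. It is assembled from pieces called *cells*.

**Order $m\ge1$.** Consider a closed term $F=A_v(\bar N_{m-1})\cdots(\bar N_1)$ of level $1$ that expects $r$ arguments. Take the right sides of all rules for $A$ and the label of $v$. In them, substitute the $\bar N_j$ for the variables of positive level, and $B_{vi}$ for $B_i$. Only the variables $y_1,\dots,y_r$ of level $0$ remain.

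The graph $C(F)$ has one incoming *entry edge* and $r$ outgoing *exit edges*. Its top cell consists of the following nodes.

- A choice node, which is the target of the entry edge. It has an edge to the node of each right side.
- Choice nodes called *holes*, one for each $y_i$. The only outgoing edge of the $i$-th hole is the $i$-th exit edge.
- One node for every occurrence of a subterm of level $0$ in the right sides, as follows.
  - A symbol is a leaf.
  - A sum is a sum node, with edges to the nodes of its summands.
  - An occurrence of $y_i$ is a choice node, with a single edge to the $i$-th hole.
  - An application $G(P_1,\dots,P_q)$ is a choice node whose single edge is the entry edge of a fresh copy of $C(G)$. The $i$-th exit edge of that copy leads to the node of $P_i$.

By (Safety), each $G$ above is closed, so $C(G)$ is defined. Also by (Safety), substitution creates no subterms of level $0$. Hence the shape of the top cell depends only on $A$ and the label of $v$.

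The cells form a finite tree. Indeed, for fixed $t$ the definitions of the $A_v$ are not recursive, so they can be written as simply typed $\lambda$-terms, with a constant for the choice between rules. An infinite branch of cells would give an infinite $\beta$-reduction.

The graph $C(F)$ is acyclic, by induction. A path from the node of a subterm can only proceed to a proper subterm, possibly through a copy of some $C(G)$, or to a hole.

The circuit of $\mathcal S$ and $t$ is $C(F_0)$, where $F_0$ is the initial nonterminal at the root of $t$, applied to $m-1$ empty lists. Its root is the target of its entry edge.

**Order $0$.** There is one cell for each node $v$ of $t$. For every nonterminal $A$, it has a choice node $A_v$ with an entry edge, and with edges to the nodes of the applicable right sides. Symbols and sums are treated as above. Every occurrence of $B_i$ is a choice node with an edge to a common choice node for the pair $(B,i)$. The single outgoing edge of the latter is the entry edge of $B_{vi}$. The root of the circuit is the initial nonterminal at the root of $t$.

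**Lemma 4.1.** *The weights of the resolutions of this circuit form the set $\mathcal W(\mathcal S,t)$.*

*Proof.* We assign a closed term of level $0$ to each node. For order $0$, take the term that the node represents. For positive order, consider a copy of $C(F)$ whose exit edges lead to nodes with terms $Q_1,\dots,Q_r$. Assign $F(Q_1,\dots,Q_r)$ to the target of its entry edge, $Q_i$ to its $i$-th hole, and $P[\bar Q/\bar y]$ to the node of a subterm $P$.

The term of a sum node is the sum of the terms of its successors. The successors of the target of an entry edge carry exactly the one-step reducts of its term. Every other choice node has the same term as its only successor. By induction on the acyclic graph, the resolutions from a node have the same weights as the outputs derivable from its term. ∎

### 4.2 Bounding the Width

For a single letter, one could make the best choice at each node once and for all. Different letters may need different choices, so we first separate them.

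**Lemma 4.2.** *For every resolution $R$ of weight $w$ there is a shared resolution $W$ of width at most $2k$ with $w_a(W)\ge\lfloor w_a/k\rfloor$ for all $a\in\Sigma$.*

*Proof.* Call $\lfloor w_a/k\rfloor$ the *quota* of $a$. We cut the left-to-right sequence of leaves of $R$ into $k$ consecutive, possibly empty, blocks, one for each letter.

As the next block, take the shortest prefix of the remaining sequence that meets the quota of some letter not yet served, and give it to that letter. This prefix contains at most the quota of every unserved letter, so the process never runs out of occurrences. The last block takes all remaining leaves. Each letter thus has at least its quota in its own block.

Call a node of $R$ *mixed* if the leaves below it belong to more than one block. A mixed node lies above the two leaves adjacent to some boundary between blocks. The mixed nodes are therefore covered by at most $k-1$ paths from the root. The circuit is acyclic, so each path passes over a given circuit node at most once. Hence at most $k-1$ mixed nodes lie over any circuit node.

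Call a circuit node $u$ *alive* if there is a resolution from it. Let $V_a(u)$ be the largest $a$-weight of such a resolution. For each letter $a$, make a copy $(u,a)$ of every alive node.

- If $u$ is a sum node, connect $(u,a)$ to the $a$-copies of both successors.
- If $u$ is a choice node, connect $(u,a)$ to the $a$-copy of one alive successor that maximizes $V_a$.

By induction on the circuit, exactly $V_a(u)$ paths lead from $(u,a)$ to $a$-leaves.

Now keep the mixed nodes of $R$. Replace each maximal subtree that is not mixed by the node $(u,a)$, where $u$ is the circuit node under its root and $a$ owns its block. Let $W$ be the part reachable from the root. Its width is at most $(k-1)+k$. For each $a$, the replacements in the block of $a$ do not decrease the number of $a$-leaves in the unfolding. So $W$ meets all quotas. ∎

### 4.3 Counting Paths

Fix a shared resolution $W$ and a letter $a$. A node is *$a$-positive* if some path from it, possibly empty, ends in an $a$-leaf. Let $s_a(W)$ be the number of nodes that have two outgoing edges, both with $a$-positive targets.

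An *$a$-pair* from a node $u$ consists of two paths from $u$ to the same $a$-leaf. A *separation* of the pair is a node that both paths visit and leave by different edges. Let $d_a(W)$ be the largest number of separations of an $a$-pair from the root, and let it be $0$ if there is no such pair.

**Lemma 4.3.** *If the root of $W$ is $a$-positive, then*
$$\max\bigl(s_a(W)+1,\ 2^{d_a(W)}\bigr)\;\le\; w_a(W)\;\le\;\bigl(s_a(W)+1\bigr)^{d_a(W)+1}.$$
*Otherwise all three quantities $s_a(W)$, $d_a(W)$, $w_a(W)$ are $0$.*

*Proof.* The second statement is clear. For the first, delete the nodes that are not $a$-positive. The remaining nodes are still reachable, and exactly $s=s_a(W)$ of them have two outgoing edges. The unfolding is a tree with $w_a(W)$ leaves and at least $s$ binary nodes. Hence $w_a(W)\ge s+1$.

Take an $a$-pair with $d$ separations. By acyclicity, the common nodes occur in the same order on both paths. They cut the pair into segments, and the paths differ in $d$ of these segments. Choosing either path in each such segment gives $2^d$ distinct paths.

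For the upper bound, let $P(u)$ be the number of paths from $u$ to $a$-leaves. Let $\delta(u)$ be the largest number of separations of an $a$-pair from $u$. The function $\delta$ does not increase along edges. If two different paths lead from $u$ to $u'$, then $\delta(u)>\delta(u')$, because we can prepend them to a pair from $u'$.

Fix $u$, and consider the nodes reachable from $u$ on which $\delta$ equals $\delta(u)$. Each is reached from $u$ by a unique path, and this path stays among these nodes. So they form a tree. Attach every edge leaving this tree as an edge to a new leaf. The resulting tree has at most $s$ binary nodes, hence at most $s+1$ leaves. Each of its leaves is either an $a$-leaf or stands for a node with a smaller value of $\delta$.

Induction on $\delta(u)$ now gives $P(u)\le(s+1)^{\delta(u)+1}$. At the root, $\delta$ equals $d_a(W)$. ∎

## 5 Lowering the Order

A shared resolution of bounded width, with one pair of paths for each letter, can be recorded by finitely many labels on the edges of the circuit. The new scheme guesses these labels cell by cell. It outputs $a_s$ at each branching and $a_d$ at each separation.

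### 5.1 Labels

A *link* is a triple $(i,j,X)$, where $i,j\in\{1,\dots,2k\}$ and $X\subseteq\Sigma\times\{0,1,2\}$. On an edge from $u$ to $u'$, it represents an edge from the $i$-th copy of $u$ to the $j$-th copy of $u'$. We say that it *carries* the elements of $X$. The mark $(a,0)$ claims that the target is $a$-positive. The marks $(a,1)$ and $(a,2)$ trace the two paths of an $a$-pair.

A *label* is a set of links, and a *labeling* assigns a label to every edge. Links on different edges are regarded as different. For a node $u$ and an index $i$, let $\mathit{In}$ consist of the links with target index $i$ on edges entering $u$. Let $\mathit{Out}$ consist of the links with source index $i$ on edges leaving $u$.

The labeling is *valid at $u$* if the following hold for all $i$ and $a$.

- **(V1)** If $\mathit{In}$ is empty, so is $\mathit{Out}$. Otherwise, $\mathit{Out}$ has exactly one link on each outgoing edge when $u$ is a sum node, and exactly one link altogether when $u$ is a choice node.
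- **(V2)** Each link in $\mathit{In}$ carries $(a,0)$ if and only if $u$ is an $a$-leaf or some link in $\mathit{Out}$ carries $(a,0)$.
- **(V3)** Let $p\in\{1,2\}$. If no link in $\mathit{In}$ carries $(a,p)$, then no link in $\mathit{Out}$ does. If some link in $\mathit{In}$ carries $(a,p)$, then either exactly one link in $\mathit{Out}$ does, or $u$ is an $a$-leaf and some link in $\mathit{In}$ carries $(a,3-p)$.

The pair $(u,i)$ scores one $a_s$ if two links in $\mathit{Out}$ carry $(a,0)$. It scores one $a_d$ if $(a,1)$ and $(a,2)$ are carried by different links in $\mathit{Out}$. The *score* of a set of nodes is the sum of these contributions.

A labeling of the whole circuit is *valid* if it is valid at every node and the entry edge of the root has exactly one link. For order $0$, we also require empty labels on the other entry edges of the top cell.

Validity and score at a node depend only on the labels of its incident edges. This is what makes the next construction possible.

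### 5.2 Transformation

**Lemma 5.1.** *One can construct a scheme $\mathcal S'$ of order $m-1$ such that, for every input $t$, the set $\mathcal W(\mathcal S',t)$ consists of the scores of the valid labelings of the circuit of $\mathcal S$ and $t$.*

*Proof.* Suppose first that $m=0$. The edges between a cell and its parent are indexed by the nonterminals. Take as states all tuples of labels of these edges. For each input letter, consider every labeling of the edges incident to its cell that is valid at the nodes of the cell. It determines a state for the cell and a state for each child, and we make it a transition weighted by the score of the cell. The initial states are those allowed at the root. The accepting runs of this automaton are the valid labelings.

Now let $m\ge1$. Every sort $\alpha$ of positive level ends in a unique sort of level $1$, say with $r$ arguments. Let $T(\alpha)$ be the finite set of tuples of $r+1$ labels, in some fixed order. We call these tuples *interfaces*. An interface labels the entry edge and the exit edges of a graph $C(F)$.

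We translate sorts by putting $\alpha{\downarrow}=o$ when $\alpha$ has level $1$. For higher levels,
$$\bigl((\alpha_1,\dots,\alpha_q)\to\beta\bigr){\downarrow}
=\bigl(\underbrace{\alpha_1{\downarrow},\dots,\alpha_1{\downarrow}}_{|T(\alpha_1)|},\ \dots,\ \underbrace{\alpha_q{\downarrow},\dots,\alpha_q{\downarrow}}_{|T(\alpha_q)|}\bigr)\to\beta{\downarrow}.$$
This lowers the level by one.

For every nonterminal $A$ and variable $x$ of a sort $\alpha$ of positive level, and every $\tau\in T(\alpha)$, introduce $A^\tau$ and $x^\tau$ of sort $\alpha{\downarrow}$. Extend this to all terms of positive level, keeping the indices of nonterminals, by
$$\bigl(M(N_1,\dots,N_q)\bigr)^\tau=M^\tau(N_1^*,\dots,N_q^*),$$
where $N^*$ lists the terms $N^\sigma$ for all interfaces $\sigma$ of the sort of $N$. This translation commutes with substitution.

Fix a nonterminal $A$ and an input letter $c$. They determine the shape of a cell. Let $G_1,\dots,G_\ell$ be the terms of level $1$ that head the applications of level $0$ in the right sides for $A$ and $c$, listed by occurrence. They correspond to the children of the cell.

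Consider any labeling of the edges incident to this cell that is valid at its nodes. It determines the interface $\tau$ of the cell and the interfaces $\sigma_1,\dots,\sigma_\ell$ of its children. We add the rule
$$c:\quad A^\tau(\bar x_{m-1}^{\,*})\cdots(\bar x_1^{\,*})\ \to\ z+G_1^{\sigma_1}+\dots+G_\ell^{\sigma_\ell}.$$
Here $z$ is a sum of symbols whose weight is the score of the cell. It includes one uncounted symbol, so that it is never empty.

We claim that, for a closed term $F$ of level $1$, the weights derivable from $F^\tau$ are the scores of the labelings of $C(F)$ that have interface $\tau$ and are valid at all its nodes. The proof is by induction on the tree of cells of $C(F)$.

A derivation from $F^\tau$ begins by choosing one of the rules above, that is, a valid labeling around the top cell. Since translation commutes with substitution, the result is $z+H_1^{\sigma_1}+\dots+H_\ell^{\sigma_\ell}$, where $C(H_1),\dots,C(H_\ell)$ are the graphs attached to that cell. The summands are then derived independently. By induction, this amounts to choosing a valid labeling of each $C(H_j)$ with interface $\sigma_j$.

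The graph $C(H_j)$ meets the rest of $C(F)$ only through its entry and exit edges. Hence these choices are exactly the valid labelings of $C(F)$ with interface $\tau$, and the scores add up. This proves the claim.

Finally, let $A$ be the initial nonterminal of $\mathcal S$. Give $\mathcal S'$ a fresh initial nonterminal that has the rules of all $A^\tau$ for which $\tau$ puts exactly one link on the entry edge. ∎

### 5.3 Soundness

We prove item 1 of Proposition 3.4. Let $(s,d)$ be the score of a valid labeling. Let $W$ have as nodes the pairs $(u,i)$ with nonempty $\mathit{In}$, and as edges the links between them.

By (V1), a link can leave only a node that has an incoming link. The circuit is finite and acyclic, so following links backwards from any node ends at the unique entry link. Thus all nodes of $W$ are reachable from one root, and by (V1) the graph $W$ is a shared resolution.

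By (V2) and induction from the leaves, a link carries $(a,0)$ exactly when its target is $a$-positive. Hence $s_a=s_a(W)$.

By (V3), every link carrying $(a,p)$ can be traced back to the entry link through links carrying $(a,p)$. Moreover, each node has at most one outgoing link with this mark. So the links carrying $(a,p)$, if there are any, form a single path from the root to an $a$-leaf. The last clause of (V3) makes the paths for $p=1$ and $p=2$ end in the same leaf. They form an $a$-pair with exactly $d_a$ separations, so $d_a\le d_a(W)$.

Lemma 4.3 gives $w_a(W)\ge s_a$ for all $a$, and $w_a(W)\ge2^{d_a}$ when $d_a\ge1$. Unfolding $W$ and applying Lemma 4.1 shows that $w(W)\in\mathcal W(\mathcal S,t)$. ∎

### 5.4 Completeness

We prove item 2 of Proposition 3.4. Let $w\in\mathcal W(\mathcal S,t)$. By Lemmata 4.1 and 4.2, there is a shared resolution $W$ of width at most $2k$ with $w_a(W)\ge\lfloor w_a/k\rfloor$ for every $a$.

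Number the nodes of $W$ over each circuit node. Record the edges of $W$ as links, and add an entry link to its root. Put $(a,0)$ on the links with $a$-positive targets. For each $a$ such that the root is $a$-positive, choose an $a$-pair from the root with $d_a(W)$ separations. Mark its two paths, including the entry link, by $(a,1)$ and $(a,2)$.

This labeling is valid, and its score is given by $s_a=s_a(W)$ and $d_a=d_a(W)$. By Lemma 5.1 this score belongs to $\mathcal W(\mathcal S',t)$. By Lemma 4.3,
$$w_a\;\le\; k\bigl(w_a(W)+1\bigr)\;\le\;2k\,(s_a+1)^{d_a+1}. \qquad∎$$

## 6 Conclusions

We have computed the tower height of the growth of safe schemes, for one letter and for several letters at once.

The main question left open is whether this can be done for all schemes. Lemmata 4.2 and 4.3 hold for arbitrary circuits. Safety is needed to arrange the circuit into cells that communicate through boundedly many edges. In an unsafe scheme, a term of level $1$ may capture unboundedly many ground arguments. Condition (V1), which ensures that every counted node is really used, then ceases to be local. The type system of [2] tracks boundedly many such uses, which suffices for unboundedness but does not by itself give the parameter $s$.

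A second question is the polynomial on top of the tower. The bounds in Lemma 4.3 are too far apart to determine its degree.

## A Proof of Lemma 3.3

Taking a product, we may assume that the automaton accepts only trees from $L$. Let $Q$ be its set of states, $r$ the maximal rank of an input letter, and $\omega$ the largest entry of a transition weight.

A *loop* in a run is the context between a node and a proper descendant with the same state. It includes the upper node and excludes the subtree at the lower one. A loop is *$a$-positive* if its $a$-weight is nonzero, and *free* if all its nodes carry free letters. An accepting run is *pumpable* if, for every $a\in\Sigma$, it has an $a$-positive loop, which is free whenever $\kappa(a)\ge1$.

Pumpability is definable in monadic second-order logic over finite trees. The existence of a pumpable run is therefore decidable [6, 11].

Suppose that a pumpable run exists, on a tree $t$. For each $a$, insert $\exp_{\kappa(a)}(n)$ copies of the chosen loop at its upper node. The result is an accepting run with $w_a\ge\exp_{\kappa(a)}(n)$ for all $a$. Free loops add nothing to the size, and every other chosen loop is copied $n$ times. So the new input has size at most $(1+kn)|t|$, and $\mathit{Large}$ holds.

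Suppose that no run is pumpable. Then each accepting run has a letter $a$ for which the required loop is missing. There are two cases.

*Case $\kappa(a)\ge1$.* There is no free $a$-positive loop. Hence a chain of free nodes contains at most $|Q|$ nodes whose transition has nonzero $a$-weight; otherwise two of them would have the same state and would delimit such a loop. Every maximal chain of free nodes ends directly above a node that is not free. Therefore $w_a\le\omega(|Q|+1)\,|t|$.

*Case $\kappa(a)=0$.* There is no $a$-positive loop at all. Let $f(v)$ be the $a$-weight of the subrun at $v$. Nodes on one branch that have the same state have the same value of $f$. So $f$ takes at most $|Q|$ values on each branch.

We show by induction on $j$ that $f(v)\le\omega(r+1)^j$ whenever $f$ takes at most $j$ values on each branch from $v$. Descend from $v$ to a lowest node with the same value of $f$. On the branches from its children, $f$ takes at most $j-1$ values; in particular, for $j=1$ it has no children. Thus $f(v)\le\omega+r\,\omega(r+1)^{j-1}\le\omega(r+1)^j$. It follows that $w_a\le\omega(r+1)^{|Q|}$.

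In both cases the letter $a$ obeys the required bound, so $\mathit{Small}$ holds.

For the last assertion of the lemma, observe that a free $a$-positive loop would give unbounded weights on inputs of one fixed size. Under the assumption of the lemma there is no such loop, and the first case gives the linear bound. ∎
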